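\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\title[CAT(0) graphs of virtually abelian groups]{The isomorphism problem for CAT(0) graphs of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isomorphism problem for CAT(0) groups that split as finite graphs of finitely generated virtually abelian groups. This class contains the CAT(0) tubular groups and the groups acting geometrically on the product of a tree and a Euclidean space. The only consequence of nonpositive curvature that we use is that each conjugacy class meets each finitely generated abelian subgroup in a finite set, and this is needed for just one of the two groups being compared.

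Under the same hypothesis we show that $\Aut(G)$ and $\Out(G)$ are of type $F_\infty$. We also solve the isomorphism problem for the finitely generated subgroups of a coherent right-angled Artin group.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with fundamental groups of finite graphs of virtually abelian groups. (Virtually abelian groups are always assumed to be finitely generated.) Among them are the virtually free groups, the generalized Baumslag--Solitar groups of every rank, and the tubular groups. We ask whether one can decide when two such groups are isomorphic, and what finiteness properties their automorphism groups have.

Some hypothesis is needed for both questions. The isomorphism problem is unsolvable for semidirect products of free abelian groups by free groups \cite{Lev08}, and the outer automorphism group of $BS(2,4)$ is not finitely generated \cite{CL}. Neither kind of example is nonpositively curved. For CAT(0) groups both questions are well known. They have been answered for hyperbolic groups \cite{DGu}, the isomorphism problem is solvable for toral relatively hyperbolic groups \cite{DGr}, and Fioravanti has shown that $\Out(G)$ is finitely generated when $G$ is compact special \cite{Fio}. These results do not cover the CAT(0) graphs of abelian groups, which can be non-Hopfian \cite{Wise} and can fail to be biautomatic \cite{LM}. Our two main theorems settle both questions for this class.

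We say that a group has \emph{finite fusion} if each of its conjugacy classes meets each finitely generated abelian subgroup in a finite set. CAT(0) groups have finite fusion, and so do all semihyperbolic groups (Remark \ref{examples}).

\begin{theorem}\label{main1}
There is an algorithm which, given finite graphs of virtually abelian groups $\bA$ and $\bB$ such that $\pi_1(\bA)$ has finite fusion, decides whether $\pi_1(\bA)$ and $\pi_1(\bB)$ are isomorphic.
\end{theorem}

Note that nothing is assumed about $\pi_1(\bB)$. The vertex groups may have torsion, their ranks may vary, and the edge groups may have finite or infinite index.

In rank one this theorem is due to Forester \cite[Theorem 8.2]{For06}. Indeed, a generalized Baumslag--Solitar group has finite fusion exactly when it has no integral moduli other than $\pm1$. Further cases in rank one are treated in \cite{Lev07,CF08,ACK}. The case of finite vertex groups goes back to Krsti\'c \cite{Krs}. In higher rank, Valiunas classified the commensurating HNN extensions of $\Z^n$, whose graphs have a single edge \cite{Val}; see \cite{AHV} for a recent account. Theorem \ref{main1} appears to be new even for CAT(0) tubular groups, and for CAT(0) graphs of copies of $\Z^2$ with several edges.

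The splittings need not be supplied as part of the input.

\begin{corollary}\label{cat0}
The isomorphism problem is solvable, from arbitrary finite presentations, in the class of CAT(0) groups that split as finite graphs of virtually abelian groups. In particular it is solvable for CAT(0) tubular groups, and for cocompact lattices in the groups $\Isom(\mathbb E^n)\times\Aut(T)$, where $T$ is a locally finite tree with cocompact automorphism group.
\end{corollary}

Finite fusion is inherited by subgroups, which gives a second application.

\begin{corollary}\label{subgroups}
Let $G$ be the fundamental group of a finite graph of virtually abelian groups, and suppose that $G$ has finite fusion. One can decide whether two given finite subsets of $G$ generate isomorphic subgroups. This applies to every coherent right-angled Artin group.
\end{corollary}

By contrast, Bridson found right-angled Artin groups in which the isomorphism problem for finitely presented subgroups is unsolvable \cite{Bri}.

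Our second main result concerns automorphisms.

\begin{theorem}\label{main2}
Let $G$ be the fundamental group of a finite graph of virtually abelian groups. If $G$ has finite fusion, then $\Aut(G)$ and $\Out(G)$ are of type $F_\infty$. In particular they are finitely presented.
\end{theorem}

Finiteness properties of $\Out(G)$ in rank one are studied in \cite{Lev07,GL07}. For commensurating HNN extensions of $\Z^n$, Andrew, Hughes and Valiunas have determined exactly when $\Out(G)$ is finitely generated \cite{AHV}. Theorem \ref{main2} allows arbitrary graphs and edge groups, but it does not contain their result, since some of their groups do not have finite fusion. We make no claim about CAT(0) groups that have no splitting of the kind considered here.

\medskip

The proof of Theorem \ref{main1} follows the plan of \cite{For06}, which is to search the graphs of groups obtained from a given one by slide moves. Two difficulties arise beyond rank one. The first is that the group does not determine the elliptic subgroups. For example, $F_2\times\Z$ splits with vertex group $\Z$ and also with vertex groups $\Z^2$, and $\Z^2$ has infinitely many incompatible splittings. In section \ref{secstandard} we single out the \emph{standard} splittings by two conditions that can be checked by linear algebra, and we show that they all have the same elliptic subgroups. They play the part of JSJ decompositions, and the notion of universal ellipticity that we use comes from \cite{GL17}. The deformation theorem of Forester \cite{For02}, in the form given by Clay and Forester \cite{CF09}, then connects any two standard splittings by slide moves. Finite fusion makes the search finite.

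The second difficulty is to recognize when two graphs of groups are isomorphic, since the vertex groups now have infinite automorphism groups. We reduce this to the orbit problem for arithmetic groups, solved by Grunewald and Segal \cite{GS}. Reductions of this kind are familiar from the isomorphism problem for polycyclic groups \cite{Seg}. The same reduction controls the stabilizers for the action of $\Out(G)$ on a contractible complex of trees, and this leads to Theorem \ref{main2}.

\section{Virtually abelian groups and finite fusion}

We write $\ad(g)(x)=gxg^{-1}$. Two homomorphisms into a group $A$ are \emph{conjugate in $A$} if they differ by $\ad(a)$ for some $a\in A$. Trees are simplicial, and groups act on them without inversions. A subgroup is \emph{elliptic} if it fixes a vertex.

\begin{definition}
Let $A$ be virtually abelian. A \emph{lattice} in $A$ is a free abelian normal subgroup of finite index. Let $A^m$ be the subgroup generated by all $m$-th powers. If $m$ is a multiple of the index of some lattice, then $A^m$ is a lattice. Every homomorphism $A\to B$ takes $A^m$ into $B^m$.

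We put $V(A)=L\otimes\Q$, where $L$ is any lattice. This vector space does not depend on $L$, and its dimension is the \emph{rank} of $A$. Conjugation gives an action of $A$ on $V(A)$ with finite image. Each subgroup $H\le A$ determines a subspace $V(H)\subseteq V(A)$.
\end{definition}

From a finite presentation of $A$ one can find a lattice, a basis for it, coset representatives, and the rule for multiplying them. Membership in subgroups, presentations of subgroups and indices can then be computed; see \cite{BCRS}. One can also decide whether two given homomorphisms $E\to A$ are conjugate, because within each coset of the lattice the possible conjugators are the solutions of a linear system over $\Z$. We use these facts without further comment.

\begin{lemma}\label{extend}
Let $E$ and $A$ be virtually abelian, let $L$ be a lattice in $E$, and let $\phi_0\colon L\to A$ be a homomorphism. The extensions of $\phi_0$ to $E$ lie in finitely many conjugacy classes, and one can compute a finite list of extensions meeting each of these classes.
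\end{lemma}

\begin{proof}
Let $M$ be a lattice in $A$. There are finitely many homomorphisms $E\to A/M$, so we may consider the extensions that induce a given one. Suppose that $\phi$ is such an extension. The others are the maps $x\mapsto c(x)\phi(x)$, where $c\colon E\to M$ is a cocycle vanishing on $L$. For $l\in L$ we have $c(xl)=c(x)$ and $c(lx)=l\cdot c(x)$. Since $L$ is normal, $c$ is a cocycle on $E/L$ with values in the subgroup $M'\le M$ of elements fixed by $L$. Cohomologous cocycles give conjugate homomorphisms, and $H^1(E/L;M')$ is finite.

To find $\phi$, lift the images of the generators of $E$ to $A$, with unknown factors in $M$. The relators of $E$ and the condition $\phi|_L=\phi_0$ give a linear system over $\Z$ for these factors. Representatives for $H^1(E/L;M')$ are also computable by linear algebra.
\end{proof}

\begin{remark}\label{lines}
If a virtually abelian group $A$ acts on a tree and is not elliptic, then it preserves a unique line. This line is the axis of every hyperbolic element of $A$. If $K$ is the kernel of the action on the line, then $A/K$ is $\Z$ or $D_\infty$, and $V(K)$ is an $A$--invariant hyperplane in $V(A)$. A subgroup $H\le A$ is elliptic if and only if its image in $A/K$ is finite, that is, if and only if $V(H)\subseteq V(K)$.

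Every invariant hyperplane $U$ arises in this way. For if $L$ is a lattice, then $A/(L\cap U)$ is two-ended, so it maps onto $\Z$ or $D_\infty$ with finite kernel.
\end{remark}

\begin{lemma}\label{fusion}
Let $G$ have finite fusion, and let $A$ and $E$ be virtually abelian subgroups.
\begin{enumerate}
\item[(a)] If $gAg^{-1}\subseteq A$, then $gAg^{-1}=A$, and a positive power of $g$ centralizes a lattice in $A$.
\item[(b)] If $A$ is normal in a subgroup $P\le G$ and $P/A$ is virtually cyclic, then $P$ is virtually abelian.
\item[(c)] The homomorphisms $E\to A$ of the form $\ad(g)|_E$, with $g\in G$, lie in finitely many conjugacy classes in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ so that $L=A^m$ and $E^m$ are lattices.

For (a), let $\theta=\ad(g)|_A$. Then $\theta(L)\subseteq L$, and each element of $L$ has a finite forward orbit under $\theta$ by finite fusion. As $\theta$ is injective and $L$ is finitely generated, some power $\theta^k$ is the identity on $L$. Hence $\theta^k(A)$ contains $L$ with index $[A:L]$. It follows that $\theta^k(A)=A$, and so $\theta(A)=A$.

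In (b) we may assume that some $g\in P$ has infinite order modulo $A$. By (a), the lattice $L$ and a positive power of $g$ generate an abelian subgroup, and it has finite index in $P$.

For (c), each of these homomorphisms takes $E^m$ into $L$. By finite fusion there are finitely many possible images for each generator of $E^m$. Now apply Lemma \ref{extend}.
\end{proof}

\begin{remark}\label{examples}
Suppose that $G$ is finitely generated and that its finitely generated abelian subgroups are undistorted. The stable length $\lim|g^n|/n$ is invariant under conjugation, and each such subgroup has only finitely many elements of stable length less than a given bound. So $G$ has finite fusion. This applies to semihyperbolic groups, and hence to CAT(0) groups and biautomatic groups \cite[III.$\Gamma$.4.10]{BH}.
\end{remark}

\begin{remark}
The following criteria are not needed in the proofs. If $G$ acts on a tree with virtually abelian stabilizers, it suffices to verify finite fusion for elliptic abelian subgroups. For then the proof of Lemma \ref{fusion}(b) shows that the stabilizer $P$ of any line is virtually abelian, so $P$ has finite fusion. If an abelian subgroup translates along this line, then its elliptic elements form an elliptic subgroup, and two of its hyperbolic elements are conjugate in $G$ only if they are conjugate in $P$.

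Now suppose that $G$ is the fundamental group of a finite graph of free abelian groups with infinite cyclic edge groups. This covers tubular groups and generalized Baumslag--Solitar groups. Then finite fusion fails exactly when a nontrivial element is conjugate to its $k$-th power for some $|k|\ge2$. This condition is clearly sufficient. Conversely, if a conjugacy class meets a vertex group in an infinite set, then it contains infinitely many powers $c^{n_i}$ of the generator of one edge group. Crossing an edge multiplies the divisibility of an element by one of finitely many rational numbers, so only finitely many primes divide the $n_i$. By Dickson's lemma, one of the $n_i$ properly divides another.
\end{remark}

\section{Standard splittings}\label{secstandard}

A graph of groups $\bA$ has a finite connected underlying graph, with edge reversal $e\mapsto\bar e$ and initial vertex map $o$. It has groups $A_v$ and $A_e=A_{\bar e}$, and monomorphisms $\alpha_e\colon A_e\to A_{o(e)}$. We pass freely between graphs of groups and their Bass--Serre trees \cite{Ser,Bass}.

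By a \emph{splitting} of $G$ we mean a cocompact $G$--tree with virtually abelian vertex stabilizers. The tree may be a point. A subgroup of $G$ is \emph{universally elliptic} if it is elliptic in every splitting.

A tree is \emph{reduced} if every edge $e$ with $G_e=G_{o(e)}$ has both endpoints in one orbit. If an edge violates this condition, contracting its orbit is called a \emph{collapse move}. Such a move preserves the elliptic subgroups and creates no new stabilizers. Finitely many collapse moves make any splitting reduced. Reduced trees are minimal, since an edge leading from outside an invariant subtree towards it admits a collapse move.

\begin{definition}
Let $v$ be a vertex of a splitting $T$. A \emph{free hyperplane} at $v$ is a $G_v$--invariant hyperplane $U\subset V(G_v)$ that contains $V(G_e)$ for every edge $e$ at $v$.

Given such a hyperplane, Remark \ref{lines} provides an action of $G_v$ on a line in which the incident edge stabilizers are elliptic. We may therefore replace $v$ by this line and attach the incident edges to it, equivariantly. The result is a splitting $T(U)$. A subgroup $H\le G_v$ is elliptic in $T(U)$ if and only if $V(H)\subseteq U$.
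\end{definition}

An invariant hyperplane is the kernel of a linear form on which $G_v$ acts through one of its finitely many homomorphisms to $\{\pm1\}$. So one can decide, from the graph of groups, whether $v$ has no free hyperplane, exactly one, or more than one. The graph of groups of $T(U)$ can be written down effectively.

\begin{definition}
An edge $e$ of a splitting $T$ is \emph{flat} if its image in the quotient graph of groups is either a loop whose two inclusions are surjective, or an edge with distinct endpoints whose two inclusions have index two.

In this case the translates of $e$ form a disjoint union of lines. Let $P_e$ be the stabilizer of the line through $e$. The kernel of its action on the line is $G_e$, and the quotient is $\Z$ or $D_\infty$. Let $T/e$ be the tree obtained by contracting each of these lines, and let $v_e$ be the image of $e$. The stabilizer of $v_e$ is $P_e$.
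\end{definition}

If $P_e$ is virtually abelian, then $T/e$ is a splitting. Moreover $V(G_e)$ is a free hyperplane at $v_e$, because $G_e$ has finite index in the stabilizer of each vertex of the line. By Lemma \ref{fusion}(b), $P_e$ is always virtually abelian when $G$ has finite fusion.

\begin{definition}
A splitting $T$ is \emph{standard} if it is reduced and satisfies the following two conditions.
\begin{enumerate}
\item[(S1)] For every flat edge $e$, the group $P_e$ is virtually abelian and $V(G_e)$ is the only free hyperplane at $v_e\in T/e$.
\item[(S2)] No vertex of $T$ has exactly one free hyperplane.
\end{enumerate}
\end{definition}

For example, the splitting $\Z^2*_{\Z}\Z^2$ of $F_2\times\Z$ violates (S2), and the splitting of $\Z^2$ as an HNN extension of $\Z$ violates (S1). The next lemma explains the first condition.

\begin{lemma}\label{ue}
Let $G$ have finite fusion. A reduced splitting $T$ of $G$ satisfies \textup{(S1)} if and only if all of its edge stabilizers are universally elliptic.
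\end{lemma}

\begin{proof}
If (S1) fails at $e$, there is a free hyperplane $U\ne V(G_e)$ at $v_e$. Then $G_e$ is not elliptic in the splitting $(T/e)(U)$.

Conversely, suppose that an edge stabilizer $G_e$ is not elliptic in some splitting $T'$. Let $\ell\subseteq T'$ be its invariant line, let $P$ be the stabilizer of $\ell$ in $G$, and let $K$ be the kernel of the action of $P$ on $\ell$. The group $K$ fixes an edge of $T'$, so it is virtually abelian. By Lemma \ref{fusion}(b), so is $P$.

Let $S\subseteq T$ consist of the vertices and edges $x$ such that $G_x$ contains an element which is hyperbolic in $T'$ with axis $\ell$. This is a $P$--invariant subgraph containing $e$. By Remark \ref{lines}, if $x\in S$ then $\ell$ is the unique $G_x$--invariant line in $T'$. Thus $G_x\le P$, and any $g\in G$ with $gS\cap S\neq\varnothing$ lies in $P$.

We claim that $S$ is connected. Given vertices $x,y\in S$, choose $h\in G_x$ and $k\in G_y$ with axis $\ell$. Since $P$ is virtually abelian, we can replace $h$ and $k$ by powers so that they commute. They then fix a common vertex $z$ of $T$. The segment $[x,z]$ is fixed by $h$ and the segment $[z,y]$ is fixed by $k$, so both segments lie in $S$.

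Thus $S$ is a $P$--tree. Its stabilizers agree with those in $T$, and $P\backslash S$ embeds in $G\backslash T$. Hence $S$ is reduced, and therefore minimal. As $S$ contains an edge and $P$ is virtually abelian, $S$ is a line. A reduced action on a line has only one orbit of geometric edges. It follows that $e$ is flat, that $S$ is the line through $e$, and that $P=P_e$.

Let $f$ be an edge of $T$ which meets $S$ but does not lie in $S$. Then $G_f\le P$, and $G_f$ is elliptic in $T'$ by the definition of $S$. So $V(G_f)\subseteq V(K)$, and $V(K)$ is a free hyperplane at $v_e$. It differs from $V(G_e)$ because $G_e$ is not elliptic in $T'$. Hence (S1) fails.
\end{proof}

\begin{proposition}\label{canonical}
If $G$ has finite fusion, then any two standard splittings of $G$ have the same elliptic subgroups.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be standard, and suppose that a vertex stabilizer $G_v$ of $T$ is not elliptic in $T'$. Let $K$ be the kernel of its action on its invariant line in $T'$. The edge stabilizers of $T$ are elliptic in $T'$ by Lemma \ref{ue}, so $V(K)$ is a free hyperplane at $v$. By (S2) there is a second free hyperplane $U$ at $v$, and $K$ is not elliptic in $T(U)$. But $K$ fixes an edge of $T'$, so it is universally elliptic by Lemma \ref{ue}. This contradiction shows that the vertex stabilizers of $T$ are elliptic in $T'$. The situation is symmetric.
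\end{proof}

\begin{proposition}\label{standardize}
There is an algorithm which takes any finite graph of virtually abelian groups, with fundamental group $G$, and halts. Either it reports correctly that $G$ does not have finite fusion, or it returns a graph of virtually abelian groups with fundamental group $G$. If $G$ has finite fusion, then the returned splitting is standard.
\end{proposition}

\begin{proof}
In the first stage, make the splitting $T$ reduced and examine its flat edges $e$. The group $P_e$ is virtually abelian if and only if a generator of its translation subgroup modulo $G_e$ acts on $V(G_e)$ by a matrix of finite order. This can be decided. If it fails, report that $G$ does not have finite fusion. If some $v_e$ has more than one free hyperplane, replace $T$ by $T/e$ and start again. The number of edge orbits drops each time, so this stage ends. Unless failure has been reported, $T$ is now reduced and satisfies (S1).

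In the second stage, as long as some vertex $v$ has exactly one free hyperplane $U$, replace $T$ by $T(U)$ and make the result reduced. This replaces a vertex orbit of rank $r$ by at most two vertex orbits of rank $r-1$, and then perhaps removes some vertex orbits. The sum of $3^{\operatorname{rank}G_w}$ over the vertex orbits therefore decreases. So this stage also ends, with a reduced splitting satisfying (S2).

Suppose that $G$ has finite fusion. By Lemma \ref{ue}, it remains to show that each step of the second stage keeps the edge stabilizers universally elliptic. The new edge stabilizers are the conjugates of a subgroup $K\le G_v$ with $V(K)=U$. Let $T'$ be any splitting. If $G_v$ is elliptic in $T'$, then so is $K$. Otherwise let $K'$ be the kernel of the action of $G_v$ on its invariant line in $T'$. The edge stabilizers of $T$ are elliptic in $T'$, so $V(K')$ is a free hyperplane at $v$. By uniqueness $V(K')=V(K)$, and again $K$ is elliptic.
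\end{proof}

\section{Slide moves}

Let $e$ and $f$ be edges of a graph of groups $\bA$, with $o(e)=o(f)=v$ and $e\ne f,\bar f$. Let $\mu\colon A_e\to A_f$ be a homomorphism such that $\alpha_f\mu$ is conjugate to $\alpha_e$ in $A_v$. The \emph{slide} of $e$ over $f$ determined by $\mu$ changes $o(e)$ to $o(\bar f)$ and changes $\alpha_e$ to $\alpha_{\bar f}\mu$. In the Bass--Serre tree, this moves the initial end of an edge across an adjacent edge whose stabilizer contains its own, equivariantly. All slides of the tree arise in this way. They preserve the group, the elliptic subgroups, and the stabilizers of vertices and edges.

The \emph{deformation space} of a cocompact $G$--tree consists of the cocompact $G$--trees with the same elliptic subgroups. Forester proved that any two such trees are joined by a finite sequence of collapse moves and their inverses \cite[Theorem 1.1]{For02}. The space is \emph{non-ascending} if none of its trees has an edge $e$ whose endpoints lie in one orbit and which satisfies $G_{o(e)}=G_e\subsetneq G_{o(\bar e)}$. We need the following refinement of Forester's theorem; see \cite{CF09}, \cite[Corollary 2.6]{CF08} and \cite[Section 7]{GL07}.

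\begin{theorem}[Clay--Forester, Guirardel--Levitt]\label{slides}
Any two reduced trees in a non-ascending deformation space of cocompact $G$--trees are joined by a finite sequence of slides.
\end{theorem}

\begin{corollary}\label{connected}
Let $G$ have finite fusion and admit a splitting. Then its standard splittings lie in a single deformation space $\mathcal D$. This space is non-ascending, and any two standard splittings are joined by a finite sequence of slides.
\end{corollary}

\begin{proof}
The first statement is Proposition \ref{canonical}. Every stabilizer of a tree in $\mathcal D$ is elliptic in a standard splitting, so it is virtually abelian. By Lemma \ref{fusion}(a), it is not conjugate to a proper subgroup of itself. Hence $\mathcal D$ is non-ascending and Theorem \ref{slides} applies.
\end{proof}

\begin{definition}
A \emph{rearrangement} of $\bA$ is a graph of groups with the same vertices, edges, edge reversal and groups as $\bA$. Only the maps $o$ and $\alpha_e$ may differ. Two rearrangements are \emph{equivalent} if they have the same map $o$ and, for each $e$, their maps $\alpha_e$ are conjugate in $A_{o(e)}$.
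\end{definition}

Equivalence is decidable. Equivalent rearrangements have isomorphic Bass--Serre trees, and they admit the same slides, with equivalent results.

\begin{proposition}\label{finite}
Let $\bA$ be a finite graph of virtually abelian groups whose fundamental group $G$ has finite fusion. The rearrangements obtained from $\bA$ by finite sequences of slides lie in finitely many equivalence classes. A set $\Sigma(\bA)$ of representatives for these classes can be computed from $\bA$.
\end{proposition}

\begin{proof}
Use a maximal tree to regard the groups $A_v$ as subgroups of $G$, and let $\iota_e\colon A_e\to G$ be the original map $\alpha_e$. Then $\iota_e$ and $\iota_{\bar e}$ are conjugate in $G$. We claim that after any sequence of slides, each $\alpha_e$ is conjugate to $\iota_e$ in $G$. Indeed, if this holds before a slide of $e$ over $f$, then $\alpha_{\bar f}$ is conjugate to $\alpha_f$ in $G$. So $\alpha_{\bar f}\mu$ is conjugate to $\alpha_f\mu$, and hence to $\alpha_e$. Finiteness now follows from Lemma \ref{fusion}(c).

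Next we list the slides of $e$ over $f$ in a given rearrangement, up to equivalence of the results. It is enough to find the possible maps $\mu$ up to conjugacy in $A_f$. Choose $m$ so that $A_e^m$ and $A_v^m$ are lattices. Since $\alpha_e(A_e^m)\subseteq A_v^m$, the restriction of $\ad(a)\alpha_e$ to $A_e^m$ depends only on the coset $aA_v^m$. This leaves a finite, computable set of candidates for the restriction of $\mu$ to $A_e^m$. Use Lemma \ref{extend} to list the extensions of each candidate up to conjugacy, and keep those $\mu$ for which $\alpha_f\mu$ is conjugate to $\alpha_e$.

Now start with $\bA$ and apply slides repeatedly, recording each new equivalence class. By finiteness, the list eventually becomes closed under slides, and we can tell when this has happened.
\end{proof}

\section{Isomorphisms of graphs of groups}

Let $\bA$ and $\bB$ be finite graphs of virtually abelian groups, with edge maps $\alpha_e$ and $\beta_e$. An \emph{isomorphism} $\bA\to\bB$ begins with an isomorphism of the underlying graphs, which we use to identify them. It also includes group isomorphisms $\phi_x\colon A_x\to B_x$ for all vertices and edges $x$, with $\phi_e=\phi_{\bar e}$, and elements $\gamma_e\in B_{o(e)}$ such that
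\begin{equation}\label{iso}
\phi_v\alpha_e=\ad(\gamma_e)\,\beta_e\phi_e \qquad (v=o(e)).
\end{equation}
Such an isomorphism exists if and only if there is an isomorphism of fundamental groups together with an equivariant isomorphism of Bass--Serre trees \cite{Bass,BJ}.

Fix the identification of graphs, and choose $m$ so that all the groups $L_x=A_x^m$ and $M_x=B_x^m$ are lattices. Write $\bar A_x=A_x/L_x$ and $\bar B_x=B_x/M_x$. The edge maps preserve these lattices. An isomorphism therefore has a \emph{finite part}, consisting of isomorphisms $\bar\phi_x\colon\bar A_x\to\bar B_x$ and elements $\bar\gamma_e\in\bar B_{o(e)}$ which satisfy \eqref{iso} in the finite quotients. It also has a \emph{linear part} $\lambda$, consisting of isomorphisms $\lambda_x\colon L_x\to M_x$ which satisfy
\begin{equation}\label{linear}
\lambda_x(s\cdot a)=\bar\phi_x(s)\cdot\lambda_x(a),
\qquad
\lambda_v(\alpha_e(b))=\bar\gamma_e\cdot\beta_e(\lambda_e(b))
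\end{equation}
for $s\in\bar A_x$, $a\in L_x$ and $b\in L_e$. Here the dot denotes the action by conjugation. After choosing bases, we regard the $\lambda_x$ as integer matrices.

\begin{lemma}\label{lift}
Fix data $(\bar\phi_x,\bar\gamma_e)$ satisfying \eqref{iso} in the finite quotients. Say that a family $\lambda$ of isomorphisms satisfying \eqref{linear} \emph{lifts} if it is the linear part of an isomorphism with this finite part. One can decide whether a given $\lambda$ lifts. One can also compute an integer $q\ge1$ such that, among the solutions of \eqref{linear}, the answer depends only on $\lambda$ modulo $q$.
\end{lemma}

\begin{proof}
Choose sections $\sigma$ of the maps $A_x\to\bar A_x$ and $B_x\to\bar B_x$, with $\sigma(1)=1$. A lift of $\lambda$ must have the form
\[
\phi_x\bigl(a\,\sigma(s)\bigr)=\lambda_x(a)\,u_x(s)\,\sigma(\bar\phi_x(s)),
\qquad
\gamma_e=w_e\,\sigma(\bar\gamma_e),
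\]
with unknowns $u_x(s)\in M_x$ and $w_e\in M_{o(e)}$. Any choice of the unknowns makes $\phi_x$ a bijection. In view of \eqref{linear}, it is a homomorphism exactly when it respects the products $\sigma(s)\sigma(t)$. When this is so for all $x$, equation \eqref{iso} needs to be checked only on the elements $\sigma(s)$ with $s\in\bar A_e$. In additive notation, these two conditions are
\begin{align*}
u_x(s)+\bar\phi_x(s)\cdot u_x(t)-u_x(st)&=\lambda_x(c_x(s,t))-c'_x(s,t),\\
u_v(\bar\alpha_e s)-\bar\gamma_e\cdot\beta_e(u_e(s))-\bigl(1-\bar\phi_v(\bar\alpha_e s)\bigr)\cdot w_e&=d'_e(s)-\lambda_v(d_e(s)).
\end{align*}
The lattice elements $c_x,c'_x,d_e,d'_e$ are determined by the sections and the finite part. We thus have a system $Dy=b(\lambda)$ in the integer vector $y=(u,w)$. The integer matrix $D$ does not depend on $\lambda$, and $b$ is an affine function with integer coefficients. This proves the first assertion.

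We claim that the system has a rational solution whenever $\lambda$ satisfies \eqref{linear}. Let $B_x^{\Q}$ be the extension of $\bar B_x$ by $M_x\otimes\Q$ obtained from $B_x$ by pushout. The maps $\beta_e$ extend to these groups. The right side of the first equation is a $2$--cocycle, and $H^2(\bar A_x;M_x\otimes\Q)=0$. So the first equation has a rational solution, which defines homomorphisms $\phi_x\colon A_x\to B_x^{\Q}$.

Now consider the two homomorphisms $\phi_v\alpha_e$ and $\ad(\sigma(\bar\gamma_e))\beta_e\phi_e$ from $A_e$ to $B_v^{\Q}$. They agree on $L_e$ by \eqref{linear}, and they agree modulo $M_v\otimes\Q$. Hence they differ by a $1$--cocycle on $\bar A_e$. As $H^1(\bar A_e;M_v\otimes\Q)=0$, they are conjugate by some $w_e\in M_v\otimes\Q$. This solves the second equation and proves the claim.

It follows that $b(\lambda)$ is a torsion element of the cokernel of $D$. Let $q$ be the exponent of the torsion subgroup of this cokernel. If two solutions $\lambda,\lambda'$ of \eqref{linear} are congruent modulo $q$, then $b(\lambda)-b(\lambda')=qz$ for an integer vector $z$. The class of $qz$ is torsion, so the class of $z$ is torsion, and therefore the class of $qz$ is zero. Thus $\lambda$ lifts if and only if $\lambda'$ does.
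\end{proof}

We will use the following result \cite[Algorithm A]{GS}.

\begin{theorem}[Grunewald--Segal]\label{orbit}
There is an algorithm with the following input: an algebraic group $H\le\GL_n$ given by rational equations; an explicit representation $\rho\colon H\to\GL_N$ defined over $\Q$; a finite index subgroup $\Lambda\le H(\Z)$, given by a membership test and a bound on its index; and vectors $a,b\in\Q^N$. It decides whether $\rho(\lambda)a=b$ for some $\lambda\in\Lambda$, and if so it finds such a $\lambda$.
\end{theorem}

\begin{proposition}\label{decideiso}
One can decide whether two finite graphs of virtually abelian groups are isomorphic.
\end{proposition}

\begin{proof}
There are finitely many identifications of the graphs and finitely many possible finite parts, so we may fix one of each. We may assume that $L_x$ and $M_x$ have the same rank $n_x$. Let $H=\prod\GL_{n_x}$, with one factor for each vertex and each geometric edge.

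Let $a$ be the tuple of matrices of the actions of the elements $s\in\bar A_x$ on $L_x$ and of the maps $\alpha_e\colon L_e\to L_v$. Let $b$ be the corresponding tuple of matrices of the elements $\bar\phi_x(s)$ and the maps $\bar\gamma_e\cdot\beta_e$. The group $H$ acts on such tuples by change of basis, through a rational representation $\rho$. The equations \eqref{linear} say precisely that $\rho(\lambda)a=b$.

Take $q$ from Lemma \ref{lift}, and let $\Lambda\le H(\Z)$ be the principal congruence subgroup of level $q$. List representatives $\lambda_0$ for its cosets. By applying Theorem \ref{orbit} to $\rho(\lambda_0)a$ and $b$, decide whether $\Lambda\lambda_0$ contains a solution of \eqref{linear}. If it does, find one and test whether it lifts. By Lemma \ref{lift}, an isomorphism with the given finite part exists if and only if one of these finitely many tests succeeds.
\end{proof}

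\section{The isomorphism problem}

We now assemble the algorithm.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G=\pi_1(\bA)$. By Proposition \ref{standardize} we may assume that $\bA$ is standard. Compute the finite set $\Sigma(\bA)$ of Proposition \ref{finite}.

Next apply Proposition \ref{standardize} to $\bB$. If it reports that $\pi_1(\bB)$ does not have finite fusion, then the groups are not isomorphic. Otherwise it returns a graph of groups $\bB'$. Use Proposition \ref{decideiso} to decide whether $\bB'$ is isomorphic to a member of $\Sigma(\bA)$. We claim that this happens if and only if $\pi_1(\bB)\cong G$.

One direction is clear, since every member of $\Sigma(\bA)$ has fundamental group $G$. For the other, suppose that $\pi_1(\bB)\cong G$. Then $\pi_1(\bB)$ has finite fusion, so $\bB'$ is standard. An isomorphism makes its Bass--Serre tree into a standard splitting of $G$. By Corollary \ref{connected}, this tree is obtained from the tree of $\bA$ by slides. Hence $\bB'$ is isomorphic to a member of $\Sigma(\bA)$.
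\end{proof}

\begin{proof}[Proof of Corollary \ref{cat0}]
Finite graphs of virtually abelian groups can be enumerated, and so can isomorphisms between finitely presented groups. Given a presentation of a group in the class, we can therefore find a splitting by searching. The group has finite fusion by Remark \ref{examples}, so Theorem \ref{main1} applies.

Tubular groups have splittings by definition. A cocompact lattice in $\Isom(\mathbb E^n)\times\Aut(T)$ acts geometrically on the CAT(0) space $\mathbb E^n\times T$. Its action on the barycentric subdivision of $T$ is a splitting, because each vertex stabilizer acts geometrically on $\mathbb E^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subgroups}]
A finitely generated subgroup $H\le G$ either fixes a vertex of the given tree or acts cocompactly on a subtree. So $H$ has a splitting, and it inherits finite fusion. Kapovich, Weidmann and Myasnikov give an algorithm that computes a finite presentation of $H$ from its generators, for any finite graph of polycyclic-by-finite groups \cite[Theorem 1.1]{KWM}. We can then find a splitting as in the previous proof and apply Theorem \ref{main1}.

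A right-angled Artin group is coherent exactly when its defining graph is chordal \cite{Dro}. A clique tree for the graph then expresses the group as a tree of free abelian groups. Right-angled Artin groups are CAT(0), so they have finite fusion.
\end{proof}

\section{Automorphism groups}

In this section we prove Theorem \ref{main2}. We use three standard facts. Arithmetic groups are of type $F_\infty$ \cite{BS}. If a normal subgroup $N\le H$ is of type $F_\infty$, then $H$ is of type $F_\infty$ if and only if $H/N$ is \cite[Section 7.2]{Geo}. A group acting cocompactly on a contractible simplicial complex, with simplex stabilizers of type $F_\infty$, is of type $F_\infty$ \cite{Bro}.

Let $\bA$ be a finite graph of virtually abelian groups. Let $\Gamma(\bA)$ be the set of isomorphisms $(\phi_x,\gamma_e)\colon\bA\to\bA$ lying over the identity of the graph. It is a group under the product
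\[
(\phi_x,\gamma_e)(\phi'_x,\gamma'_e)=\bigl(\phi_x\phi'_x,\ \phi_{o(e)}(\gamma'_e)\gamma_e\bigr).
\]

\begin{lemma}\label{gamma}
The group $\Gamma(\bA)$ is of type $F_\infty$. The subgroup $\Delta$ on which every vertex map $\phi_v$ is inner is virtually abelian.
\end{lemma}

\begin{proof}
The elements with trivial finite part form a finite index subgroup $\Gamma_0$. The linear part defines a homomorphism from $\Gamma_0$ to the group $\Lambda$ of invertible solutions of \eqref{linear} for the trivial finite part. The group $\Lambda$ is the set of integer points of an algebraic group defined over $\Q$. Since the identity lifts, Lemma \ref{lift} shows that the image of $\Gamma_0$ contains a congruence subgroup of $\Lambda$. So the image is arithmetic.

An element of the kernel $\Gamma_1$ is described by cocycles in $Z^1(\bar A_x;L_x)$ and elements $\gamma_e\in L_{o(e)}$, and the product in $\Gamma_1$ adds these data. Hence $\Gamma_1$ is finitely generated and abelian. This proves the first statement.

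For elements of $\Delta\cap\Gamma_0$ there are only finitely many possibilities for each $\lambda_v$, and these determine the $\lambda_e$ by \eqref{linear}. So $\Delta\cap\Gamma_1$ has finite index in $\Delta$.
\end{proof}

A $G$--tree is \emph{irreducible} if $G$ preserves no vertex, end or line. We let $\Out^T(G)$ be the stabilizer in $\Out(G)$ of the equivariant isomorphism class of $T$.

\begin{proposition}\label{stabilizer}
If $T$ is a minimal irreducible splitting of $G$, then $\Out^T(G)$ is of type $F_\infty$.
\end{proposition}

\begin{proof}
An automorphism of $T$ that commutes with $G$ is trivial. Indeed, it preserves every axis, so it fixes the segment joining two disjoint axes, and its fixed subtree is $G$--invariant. Hence each automorphism of $G$ that preserves the class of $T$ is realized by a unique automorphism of $T$. Let $O\le\Out^T(G)$ be the finite index subgroup acting trivially on $G\backslash T$.

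Let $\bA$ be the quotient graph of groups. An element $\Phi=(\phi_x,\gamma_e)$ of $\Gamma(\bA)$ acts on the path group of $\bA$ by $\phi_v$ on $A_v$ and by $e\mapsto\gamma_e\,e\,\gamma_{\bar e}^{-1}$ on edges. It therefore acts on $G=\pi_1(\bA,v_0)$. It also acts compatibly on $T$, whose vertices are the cosets $pA_v$ of paths $p$ from $v_0$ to $v$. The resulting homomorphism $\Gamma(\bA)\to O$ is surjective, by the covering theory of graphs of groups \cite{Bass}, \cite[Theorem 4.1]{BJ}.

Suppose that $\Phi$ induces the inner automorphism $\ad(g)$. By uniqueness it acts on $T$ as $g$ does. For a path $p$ from $v_0$ to $v$ we then have $\Phi(p)=gpa$ with $a\in A_v$. Applying $\Phi$ to the elements of $pA_vp^{-1}$ shows that $\phi_v=\ad(a^{-1})$. So the kernel of $\Gamma(\bA)\to O$ lies in $\Delta$, and the result follows from Lemma \ref{gamma}.
\end{proof}

A vertex of a $G$--tree is \emph{redundant} if it has valence two and its stabilizer fixes both incident edges. An edge is \emph{surviving} if the tree can be made reduced by collapse moves that do not contract that edge. The last ingredient is the contractible spine of \cite[Theorems 6.1 and 7.6]{GL07}.

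\begin{theorem}[Guirardel--Levitt]\label{spine}
Let $G$ be finitely generated, and let $\mathcal D$ be a non-ascending deformation space of irreducible $G$--trees. Let $\mathcal G$ be the set of equivariant isomorphism classes of minimal trees in $\mathcal D$ that have no redundant vertices and in which every edge is surviving. Order $\mathcal G$ by collapse. Then the trees in $\mathcal G$ have a bounded number of edge orbits, and the geometric realization of $\mathcal G$ is contractible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
If $G$ is virtually abelian, apply Lemma \ref{gamma} to the graph with one vertex and no edges. It shows that $\Aut(G)$ is of type $F_\infty$. Since $\Inn(G)$ is virtually abelian, the same holds for $\Out(G)$.

Assume from now on that $G$ is not virtually abelian, and let $T_0$ be a standard splitting. We check that $T_0$ is irreducible. There is no fixed vertex, and there is no invariant line by Lemma \ref{fusion}(b). Suppose that $G$ fixes an end $\varepsilon$. Choose a hyperbolic element $t$ translating towards $\varepsilon$, and a vertex $v$ on its axis. Then $G_v\subseteq tG_vt^{-1}$, and equality holds by Lemma \ref{fusion}(a). Every elliptic element fixes $t^nv$ for large $n$, so it lies in $G_v$. Thus $G_v$ is the kernel of the homomorphism $G\to\Z$ measuring translation towards $\varepsilon$. By Lemma \ref{fusion}(b), $G$ is virtually abelian, which is a contradiction.

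Let $\mathcal D$ be the deformation space of $T_0$. Twisting by an automorphism of $G$ takes standard splittings to standard splittings. By Corollary \ref{connected}, the space $\mathcal D$ is therefore invariant under $\Out(G)$, and it is non-ascending. So $\Out(G)$ acts on the contractible complex $|\mathcal G|$ of Theorem \ref{spine}.

We claim that $\mathcal G$ contains finitely many orbits. Let $T\in\mathcal G$. Each edge stabilizer of $T$ is an edge stabilizer of a reduced tree in $\mathcal D$. By Theorem \ref{slides}, it is an edge stabilizer of $T_0$. A vertex stabilizer of $T$ either equals an incident edge stabilizer or fixes no other vertex. In the latter case it is a maximal elliptic subgroup, and hence a vertex stabilizer of $T_0$. So there are virtually abelian subgroups $H_1,\dots,H_k$, independent of $T$, such that every stabilizer in $T$ is conjugate to one of them.

The quotient graph of groups of $T$ can thus be written with vertex and edge groups taken from $H_1,\dots,H_k$, and with edge maps induced by conjugation in $G$. Its number of edges is bounded. By Lemma \ref{fusion}(c), only finitely many isomorphism classes of graphs of groups occur. Trees with isomorphic quotient graphs of groups differ by an automorphism of $G$, so the claim follows.

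A simplex of $|\mathcal G|$ is a chain of collapses of some tree $T\in\mathcal G$, and $T$ has finitely many collapses. Hence the action on $|\mathcal G|$ is cocompact, and the stabilizer of such a simplex has finite index in $\Out^T(G)$. By Proposition \ref{stabilizer} these stabilizers are of type $F_\infty$. Therefore $\Out(G)$ is of type $F_\infty$.

Finally, $G$ is of type $F_\infty$, because it acts cocompactly on $T_0$ with virtually abelian stabilizers. Its center acts trivially on $T_0$, so the center is a finitely generated abelian group. It follows that $\Inn(G)$ is of type $F_\infty$, and hence so is $\Aut(G)$.
\end{proof}

\end{document}
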